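\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}

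\begin{document}
\title[Chern classes and flat lines]{Chern classes and flat lines on K\"ahler manifolds with semi-negative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler $n$-fold with semi-negative holomorphic bisectional curvature. We prove that if the last $k\geq 1$ Chern classes of $X$ vanish, then its totally geodesic flat complex lines fill a set of positive $2k$-dimensional Hausdorff measure. Thus $c_j(X)\neq0$ for all $j\leq n-d$ when the entire curves of $X$ lie in a subvariety of dimension $d$. This is a partial solution of a conjecture of Li and Zheng in every dimension. We also express the Chern degrees of a Griffiths semi-positive bundle of rank $n$ as the norm of a harmonic Thom form.
\end{abstract}

\maketitle

{\footnotesize\textbf{MSC classes}: 53C55, 32Q05, 32Q45, 57R20.}

\setcounter{tocdepth}{1}\tableofcontents

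\section{Introduction}

By the work of Bloch--Gieseker \cite{BG}, Fulton--Lazarsfeld \cite{FL} and Demailly--Peternell--Schneider \cite{DPS}, a nef vector bundle on a compact K\"ahler manifold has non-negative Chern numbers. It is harder to decide when they vanish. For example, $T^*\P^3\otimes\mathcal O(2)$ is globally generated and has ample determinant, but its third Chern class is zero. For cotangent bundles, Li and Zheng proposed the following complex analogue of the Hopf conjecture.

\begin{conjecture}[{\cite[Conjecture~4.1]{LZ}}]\label{conj}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ with semi-negative holomorphic bisectional curvature and quasi-negative Ricci curvature. Then $(-1)^n\chi(X)>0$.
\end{conjecture}

\noindent By their inequality (\ref{LZineq}) below, the conjecture says exactly that no Chern class of $X$ vanishes. They proved it for $n=2$, and showed that $c_2(X)\neq0$ for all $n\geq2$. Li verified it for submanifolds of tori \cite{Li1}, and for metrics of non-positive sectional curvature when $n\leq4$ \cite{Li2}. A difficulty is that Griffiths positivity does not control Chern forms pointwise. The third Chern form is positive by a theorem of Wan \cite{Wan}, but Du \cite{Du} found negative top Chern forms in higher rank.

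We call a holomorphic, isometric and totally geodesic immersion $\C\to X$ a \emph{flat line}. Our main result says that every Chern class which vanishes adds one complex dimension to the set swept out by flat lines. Chern classes are taken with real coefficients.

\begin{theorem}\label{main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ with semi-negative holomorphic bisectional curvature, and let $c_{n-k}(X)$ be its last nonzero Chern class. If $k\geq1$, then the union of the flat lines of $X$ supports a nonzero closed current of order zero and bidimension $(k,k)$. In particular it has positive $2k$-dimensional Hausdorff measure.
\end{theorem}

\begin{corollary}\label{cor1}
Let $(X,\omega)$ be as in Theorem \ref{main}. Suppose that all non-constant entire curves of $X$ lie in an analytic subset of dimension $d$. Then
\begin{enumerate}
\item $c_j(X)\neq0$ for every $j\leq n-d$;
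\item if the Ricci curvature is quasi-negative, then $\int_Xc_I(T^*X)\,c_1(T^*X)^d>0$ for every partition $I$ of $n-d$.
\end{enumerate}
\end{corollary}

\noindent The case $d=0$ is Conjecture \ref{conj} for Kobayashi hyperbolic manifolds. By a theorem of Dong and Yu \cite[Theorem~1.1]{DY}, these include all compact K\"ahler manifolds of general type with non-positive sectional curvature.

\begin{remark}
We do not prove Conjecture \ref{conj} in full. A manifold with quasi-negative Ricci curvature may contain flat tori, and our method does not show that the flat lines in Theorem \ref{main} cover $X$.
\end{remark}

The proof starts from an exact formula for abstract vector bundles. It writes Chern degrees as a norm, whatever the signs of the Chern forms may be. A \emph{Thom form} is a closed compactly supported form which represents the Thom class.

\begin{theorem}\label{thom}
Let $E$ be a Griffiths semi-positive Hermitian bundle of rank $n$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. Let $\mu$ be the squared norm on the total space $Y$ of $E^*$. For $\eps>0$, equip $Y$ with the K\"ahler form $\eps\omega+\sq\p\bp\mu$. Then
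\begin{equation}\label{exact}
\inf_{U'}\int_Y|U'|^2e^{\mu}\,dV=\sum_{j=0}^n\frac1{j!}\Big(\frac{\eps}{2\pi}\Big)^j\int_Xc_{n-j}(E)\,\omega^j,
\end{equation}
where $U'$ runs over all Thom forms.
\end{theorem}

To prove Theorem \ref{main}, we study the collapsing metrics $\xi+\eps\omega$ on the bundle of tangent lines, where $\xi$ is the tautological curvature form. Theorem \ref{thom} gives closed forms of small norm. A monotonicity formula and a convexity argument turn them into a limiting form on which $\xi$ and $\omega$ act as two independent Lefschetz operators. The K\"ahler symmetry then forces this form to concentrate on flat lines. The splitting is modelled on the cohomological ones of Cattani--Kaplan--Schmid \cite{CKS} and de Cataldo--Migliorini \cite{dCM}, and the passage to low frequencies is in the spirit of adiabatic limits \cite{MM}. In our situation no fibration is available.

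Section \ref{basic} fixes the notation. Theorem \ref{thom} is proved in Section \ref{sthom}, and the monotonicity formula in Section \ref{smono}. Section \ref{slimit} constructs the limits and proves the convexity statement, which is applied in Section \ref{ssplit}. Theorem \ref{main} and Corollary \ref{cor1} are proved in Section \ref{sflat}.

\section{Background materials}\label{basic}

We follow the conventions of \cite{Dem}. Manifolds are connected, and we often omit wedge signs and pull-backs. On a K\"ahler manifold of dimension $N$, Weil's formula for a primitive form $z$ of degree $N-r$ reads
\begin{equation}\label{weil}
*L^iz=\varsigma\,\frac{i!}{(r-i)!}\,L^{r-i}z .
\end{equation}
Here $|\varsigma|=1$, $\varsigma$ depends only on the bidegree $(p,q)$ of $z$, and it changes sign when $(p,q)$ is replaced by $(p+1,q+1)$. If $E$ is nef, $\alpha$ is a K\"ahler class and $I$ is a partition of $j$, then by \cite[Theorem~2.9]{LZ}
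\begin{equation}\label{LZineq}
\int_Xc_I(E)\,\alpha^{n-j}\geq\int_Xc_j(E)\,\alpha^{n-j}\geq0 .
\end{equation}

Let $\omega=\sq g_{i\bar j}dz^id\bar z^j$ have semi-negative bisectional curvature. Let $Y=TX$, with fiber coordinates $v^i$, squared norm $\mu$ and Euler field $\rho=v^i\p/\p v^i$. Let $\pi:P\to X$ be the bundle of lines in $TX$, and put $N=2n-1=\dim P$.

We write $\sA^{p,q}_m$ for the $(p,q)$-forms on $P$ with values in $\mathcal O(m)$, and call $m$ the \emph{weight}. These are the forms on $Y\setminus X$ which are killed by $\iota_\rho$ and $\iota_{\bar\rho}$ and are holomorphically homogeneous of degree $m$. Conjugation is $x\mapsto\mu^{-m}\bar x$, and is written simply $\bar x$. Let $\p_Y$ be the usual operator on $Y$ and $\vartheta=\p_Y\log\mu$. The Chern connection has $(1,0)$-part $\p=\p_Y-m\vartheta$, and
$$\p\bp+\bp\p=-\sq\,m\xi,\qquad \xi=\sq\p_Y\bp\log\mu=-\sq\,\bp\vartheta .$$
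Define
$$\lambda=g_{i\bar j}v^id\bar z^j\in\sA^{0,1}_1,\quad \theta=\bar\lambda\in\sA^{1,0}_{-1},\quad \sigma=\p\lambda\in\sA^{1,1}_1,\quad\tau=\sq\,\theta\lambda .$$
Since $\omega$ is K\"ahler, $\bp\lambda=0$. Hence
\begin{equation}\label{diff}
\bp\lambda=0,\qquad\bp\theta=\bar\sigma,\qquad\bp\sigma=-\sq\,\xi\lambda,\qquad\bp\bar\sigma=0 .
\end{equation}
Let $J$ be the derivation of forms on $Y$ which sends $dv^i$ to $dz^i$ and kills functions, $dz^i$, $d\bar z^i$ and $d\bar v^i$. It is a globally defined nilpotent holomorphic tensor. It commutes with $\bp$ and maps $\sA^{p,q}_m$ to $\sA^{p,q}_{m-1}$. It kills forms of top degree, so $\int_PJx\wedge y=-\int_Px\wedge Jy$. From $J\vartheta=\theta$ and $J\p_Y\lambda=-\sq\,\omega$ we get
\begin{equation}\label{Jrel}
J\xi=-\sq\,\bar\sigma,\qquad J\sigma=-\sq(\omega-\tau),\qquad J\omega=J\theta=J\lambda=J\bar\sigma=0 .
\end{equation}

Take normal coordinates on $X$ and put $w^j=v^j/v^1$. At the point $v=\p/\p z^1$,
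\begin{gather*}
\xi=\sq\sum_{j\geq2}dw^jd\bar w^j-\sq\sum_{i,j}R_{i\bar j1\bar1}dz^id\bar z^j,\\
\lambda=d\bar z^1,\qquad\sigma=\sum_{j\geq2}dw^jd\bar z^j,\qquad Jdw^j=dz^j .
\end{gather*}
So $\xi\geq0$, and $g_\eps=\xi+\eps\omega$ is a K\"ahler form. With respect to $g_\eps$ we have, pointwise,
\begin{equation}\label{bounds}
|\theta|=|\lambda|\leq\eps^{-1/2},\qquad|\sigma|+|J|\leq C\eps^{-1/2}.
\end{equation}

\section{Harmonic Thom forms}\label{sthom}

In this section $Y$ is as in Theorem \ref{thom}, $\p=\p_Y$ and $\Omega=\eps\omega+\sq\p\bp\mu$. Since $\iota_\rho\Omega=\sq\,\bp\mu$, we have $|\p\mu|^2=\mu$. Thus $\Omega$ is complete, and it has polynomial volume growth. Let $W=\sq(\rho-\bar\rho)$ be the generator of the circle action, and let $d_W=d+\iota_W$. Then $d_W(\Omega+\mu)=0$. Write $L^2_\pm$ for the space of forms which are square integrable against $e^{\pm\mu}dV$. A form in $L^2_\pm$ is \emph{harmonic} if it is killed by $d$ and by its weighted adjoint. The next lemma rests on an identity of Witten \cite{Wit}.

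\begin{lemma}\label{extension}
Let $x\in L^2_\pm$ be harmonic and circle invariant. Then its $(p,q)$-components are harmonic, and $\hat x=e^{\mp\Lambda}x$ is $d_W$-closed.
\end{lemma}

\begin{proof}
The weighted adjoints of $\p$ and $\bp$ are $\p^*\mp\iota_\rho$ and $\bp^*\mp\iota_{\bar\rho}$. So the weighted $\p$- and $\bp$-Laplacians are $\square\mp\mathcal L_\rho$ and $\square\mp\mathcal L_{\bar\rho}$, and their sum is the weighted $d$-Laplacian. They agree on invariant forms. Using cut-off functions of $\sqrt\mu$, we see that $x$ is killed by $\p$, $\bp$ and both weighted adjoints. This gives the first claim. The K\"ahler identities now yield
$$d\Lambda x=\sq(\p^*-\bp^*)x=\pm\iota_Wx .$$
Both $[d,\Lambda]$ and $\iota_W$ commute with $\Lambda$. Hence $d\Lambda^jx=\pm j\,\iota_W\Lambda^{j-1}x$, that is, $d_W\hat x=0$.
\end{proof}

The localization formula \cite{AB,BV} says that a compactly supported invariant $d_W$-closed form $\Gamma$ satisfies
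\begin{equation}\label{loc}
\int_Y\Gamma=\int_X\frac{[\Gamma|_X]}{\mathbf e},\qquad \mathbf e=(-1)^n\sum_j(2\pi)^{j-n}c_j(E).
\end{equation}
It remains true if $\Gamma$ is only integrable. Indeed, let $\eta=\frac{\sq}2(\bp-\p)\mu$. Then $d_W\eta=\mu+\sq\p\bp\mu$, so $\eta/d_W\eta$ is bounded near infinity. Let $f(\mu)$ vanish near $X$ and equal $1$ near infinity. The form $\Gamma-d_W(f\eta\,\Gamma/d_W\eta)$ has compact support, and the correction has integral zero by completeness.

\begin{proof}[Proof of Theorem \ref{thom}]
Let $U\in L^2_+$ be the harmonic projection of a real invariant Thom form $U_0$. Then $U_0-U$ lies in the closure of $dC_c^\infty$, so the infimum in (\ref{exact}) is $\|U\|^2$. If $x$ is harmonic, then $e^\mu{*\bar x}$ is closed and $\la U_0,x\ra=\int_X*\bar x$. Hence $U$ has bidegree $(n,n)$.

For a closed form $\beta$ on $X$ we have $\beta\in L^2_-$, and $\int_Y\hat U\beta=\int_YU\beta=\int_X\beta$ by degree. By (\ref{loc}) and Poincar\'e duality, $[\hat U|_X]=\mathbf e$. Now apply (\ref{loc}) to $\Gamma=\hat U\hat Ue^{\Omega+\mu}$:
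$$\int_Y\Gamma=\int_X\mathbf e\,e^{\eps\omega}.$$
The operator $\Lambda$ is symmetric for the wedge pairing, so the top component of $\Gamma$ is $e^\mu\,U\wedge e^{-\Lambda}e^Le^{-\Lambda}U$. Write $U=\sum L^jU_j$ with $U_j$ primitive. The Weyl element $e^{-\Lambda}e^Le^{-\Lambda}$ multiplies $L^jU_j$ by $(-1)^j$, while $*$ multiplies it by $(-1)^{n-j}$. Therefore $\int_Y\Gamma=(-1)^n\|U\|^2$.
\end{proof}

We now take $E=T^*X$ and write $c_j=c_j(E)$, also for a closed real $(j,j)$-form in this class. Let $k$ be the least integer with $\int_Xc_{n-k}\,\omega^k\neq0$. By (\ref{exact}), this integral is positive and $\|U\|^2\leq C\eps^k$ for $\eps\leq1$. Vanishing statements like (1) below are obtained for nef bundles, by other means, in \cite{LiZh}.

\begin{proposition}\label{small}
\begin{enumerate}
\item The classes $c_j$ vanish for $j>n-k$.
\item For $0<\eps\leq1$ there is a closed real $(n-k,n-k)$-form $\gamma_\eps$ on $P$ such that
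$$[\gamma_\eps]\in c_{n-k}+[\xi]\,H^*(P),\qquad\|\gamma_\eps\|^2_{g_\eps}\leq C\eps^k .$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j\leq k$, and suppose that $c_{n-i}=0$ for $i<j$. Let $G\in L^2_-$ be the harmonic projection of $c_{n-j}$. Then $x=e^{-\mu}{*G}\in L^2_+$ is harmonic of degree $2n+2j$. Write $[\hat x|_X]=\mathbf e\,\beta$. By (\ref{loc}), $\int_Y\hat x\beta'=\int_X\beta\beta'$ for every closed form $\beta'$ on $X$. So $\beta$ has no component of degree above $2j$, and
$$\int_Y\hat x\hat U=\int_X\mathbf e\,\beta=\frac{(-1)^n}{(2\pi)^j}\int_Yx\,c_{n-j}=\frac{(-1)^n}{(2\pi)^j}\|G\|^2 .$$
Since $\|x\|=\|G\|$, it follows that $\|G\|\leq C\|U\|$. A fixed closed $2j$-form $\beta'$ on $X$ has $|\beta'|\leq C\eps^{-j}$, and hence
$$\Big|\int_Xc_{n-j}\beta'\Big|=\Big|\int_YUG\beta'\Big|\leq C\eps^{k-j}.$$
Thus $c_{n-j}=0$ if $j<k$. This proves (1) by induction.

Take $j=k$ and write $G_i=\Lambda^iG/i!$. On the circle bundle $\{\mu=r\}\to P$, the form $\eta_1=\eta/r$ satisfies $\eta_1(W)=1$ and $d\eta_1=\xi$. By Lemma \ref{extension},
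$$\gamma_\eps=\sum_{i\geq0}(-\xi)^i(G_i-\eta_1\iota_WG_i)=G-d\Big(\eta_1\sum_{i\geq1}(-\xi)^{i-1}G_i\Big)$$
is closed and descends to $P$. Its class is as stated, by the Gysin sequence. The kernel of $\eta_1$ is a complex subbundle on which $\Omega=r\xi+\eps\omega$. So $\gamma_\eps$ has bidegree $(n-k,n-k)$, and $\|\gamma_\eps\|\leq C\|G\|$ for a suitable $r\in[1,2]$.
\end{proof}

By (1), our $k$ is the integer in Theorem \ref{main}. The proof of (1) allows any K\"ahler form on the base, so
\begin{equation}\label{anyclass}
\int_Xc_{n-k}\,\alpha^k>0\quad\text{for every K\"ahler class }\alpha .
\end{equation}

\section{A monotonicity formula}\label{smono}

From now on we assume $k\geq1$. By (\ref{diff}), $\lambda\sigma^{k-1}$ is $\bp$-closed and $\xi\lambda\sigma^{k-1}$ is $\bp$-exact. So the Dolbeault class
$$\kappa=[\lambda\sigma^{k-1}\gamma_\eps]=[\lambda\sigma^{k-1}c_{n-k}]\in H^{n-1,n}(P,\mathcal O(k))$$
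does not depend on $\eps$.

\begin{lemma}\label{nonzero}
$\kappa\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(\p_Y\lambda)^{k-1}c_{n-k}=\lambda\sigma^{k-1}c_{n-k}=\bp\zeta$. Applying $J^k\p_Y$, we find
$$k!\,(-\sq\,\omega)^kc_{n-k}=-\bp J^k\p_Y\zeta .$$
The form $J^k\p_Y\zeta$ is $\C^*$-invariant and is killed by $\iota_{\bar\rho}$. So it equals $\zeta_1+\vartheta\zeta_2$, where $\zeta_1,\zeta_2$ are forms on $P$. Its $\bp$ is $\bp\zeta_1+\sq\,\xi\zeta_2-\vartheta\bp\zeta_2$. Hence $\bp\zeta_2=0$, and the class of $\omega^kc_{n-k}$ on $P$ is divisible by $[\xi]$.

On the other hand, put $\Theta=\sum_{j<n}(-1)^jc_j\,[\xi/2\pi]^{n-1-j}$. Since $c_n=0$, the Grothendieck relation gives $[\xi]\Theta=0$. But $\int_P\Theta\,\omega^kc_{n-k}=\int_X\omega^kc_{n-k}\neq0$, a contradiction.
\end{proof}

\begin{proposition}\label{mono}
Let $\psi_\eps$ be the $g_\eps$-harmonic representative of $\kappa$. Then $\|\psi_\eps\|$ has a finite positive limit as $\eps\to0$, and $\|\p\psi_\eps\|+\|\p^*\psi_\eps\|\to0$ along some sequence $\eps_\nu\to0$.
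\end{proposition}

\begin{proof}
For a fixed form $x$, one has $\frac d{d\eps}\|x\|^2=-\la[\omega,\Lambda]x,x\ra$. The derivative of $\psi_\eps$ is $\bp$-exact, so it is orthogonal to $\psi_\eps$. In the middle degree $N$ we have $[\xi+\eps\omega,\Lambda]=0$. The Bochner--Kodaira--Nakano identity therefore gives
$$\eps\frac d{d\eps}\|\psi_\eps\|^2=\la[\xi,\Lambda]\psi_\eps,\psi_\eps\ra=-\frac1k\big(\|\p\psi_\eps\|^2+\|\p^*\psi_\eps\|^2\big).$$
By Lemma \ref{nonzero}, (\ref{bounds}) and Proposition \ref{small},
$$0<\|\psi_\eps\|\leq\|\lambda\sigma^{k-1}\gamma_\eps\|\leq C .$$
Both claims follow by integrating against $d\eps/\eps$.
\end{proof}

\section{Limits of Hodge systems}\label{slimit}

We shall pass to a limit several times, so we first list the structure which is retained. The model $\sH(\eps)$ consists of the $L^2$-completions of the spaces $\sA^{p,q}_m$, with the pairing $(x,y)=\int_Px\wedge y$. We put $A=\xi$ and $B=\eps\omega$, and we \emph{multiply $\theta,\lambda,\sigma,\bar\sigma,J$ by $\sqrt\eps$} without changing their names. This normalization is used in Sections \ref{slimit} and \ref{ssplit} only.

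\begin{definition}
A \emph{Hodge system} $\sH$ consists of spaces $\sH^{p,q}_m$, a conjugation, a bilinear pairing, and operators with the same degrees, weights and symmetries as in the model, subject to the following.
\begin{enumerate}
\item[(S1)] The operators $A,B,\theta,\lambda,\sigma,\bar\sigma$ commute in the graded sense and move across the pairing as forms do. The operator $J$ is skew. Its only nonzero commutators with the others are $[J,A]=-\sq\,\bar\sigma$ and $[J,\sigma]=-\sq(B-\tau)$, where $\tau=\sq\,\theta\lambda$.

\item[(S2)] For $b>0$, the operator $L_b=A+bB$ has the hard Lefschetz property about degree $N$. If $*_b$ is defined by (\ref{weil}), then $\la x,y\ra_b=(x,*_b\bar y)$ is a complete inner product. For this inner product $\|A\|\leq C$, $\|B\|\leq C/b$, and the other five operators have norm at most $C/\sqrt b$. For $b/2\leq b'\leq2b$,
\begin{equation}\label{variation}
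\|x\|_{b'}^2\leq\|x\|_b^2-(b'-b)\la[B,\Lambda_b]x,x\ra_b+C(b'/b-1)^2\|x\|_b^2 .
\end{equation}

\item[(S3)] There is a closed densely defined operator $\bp$ with $\bp^2=0$, independent of $b$. If $\p$ is its conjugate, then $\bp^*_b=-{*_b}\,\p\,{*_b}$. The operators in (S1) preserve $\dom\bp$, and their only nonzero graded commutators with $\bp$ are $[\bp,\theta]=\bar\sigma$ and $[\bp,\sigma]=-\sq A\lambda$.

\item[(S4)] The spaces $\dom\bp\cap\dom\bp_b^*$ and $\dom\p\cap\dom\p_b^*$ coincide and are preserved by $L_b,\Lambda_b$. On this space the K\"ahler identities hold, and
\begin{equation}\label{nakano}
\|\bp x\|_b^2+\|\bp_b^*x\|_b^2=\|\p x\|_b^2+\|\p_b^*x\|_b^2+m\la[A,\Lambda_b]x,x\ra_b .
\end{equation}
In weight zero, the common Laplacian commutes with $L_b,\p,\bp$, and the usual anticommutation relations hold on its bounded spectral subspaces.
\end{enumerate}
\end{definition}

By Section \ref{basic}, the models are Hodge systems with a constant $C$ depending only on $n$. We fix this constant. For $\beta>0$, let $\sH[\beta]$ be the system obtained by multiplying $B$ by $\beta$ and $\theta,\lambda,\sigma,\bar\sigma,J$ by $\sqrt\beta$.

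Let $\sH_\nu$ be a sequence of Hodge systems, and form their Hilbert space ultraproduct along a free ultrafilter. Let $Z_0$ consist of the classes of sequences $x_\nu$ for which $x_\nu$ and $\bp x_\nu$ are bounded, and let $Z$ be its closure. We define $\lim\sH_\nu$ to be the quotient of $Z$ by the radical of the pairing.

\begin{lemma}\label{limit}
The space $\lim\sH_\nu$ is a Hodge system, and $\bp[x_\nu]=[\bp x_\nu]$ on $Z_0$.
\end{lemma}

\begin{proof}
Fix $b$. Let $\Pi_R$ be the spectral projection of the $\bp$-Laplacian for the interval $[0,R]$. It acts on the ultraproduct, and converges strongly as $R\to\infty$ to an orthogonal projection $\Pi$. The range $F_b\subset Z$ of $\Pi$ is the closure of the classes of sequences for which either side of (\ref{nakano}) is bounded. It is therefore stable under conjugation, $L_b$, $\Lambda_b$ and $*_b$. In particular the pairing is non-degenerate on $F_b$.

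For $x\in Z_0$, the Hodge decomposition gives $(1-\Pi_R)x_\nu=\bp y_\nu+y'_\nu$ with $\|y_\nu\|+\|y'_\nu\|=O(R^{-1/2})$. So $(1-\Pi)x$ pairs trivially with $Z$. Thus the radical is $(1-\Pi)Z$, and $\Pi$ identifies the limit, with its quotient norm, with $F_b$.

The operators in (S1) preserve $Z$, and they move across the pairing, so they descend to the quotient. Conjugation commutes with $\Pi$ for every $b$, so it is well defined. This gives (S1) and (S2). For (\ref{variation}), use the representative in $F_b$.

On the range of $\Pi_R$, the operators $\bp$ and $\bp^*_b$ are bounded and mutually adjoint. We take their closures on $F_b$. Since $\Pi_R$ commutes with $\bp$, the image of $Z_0$ is a core on which $\bp[x_\nu]=[\bp x_\nu]$. This core does not depend on $b$, and (S3) follows. Finally, let $x$ be in the range of $\Pi_R$. Its $\p$-Laplacian is bounded, so $\p x$ and $\p^*_bx$ also lie in $F_b$. Hence the identities of (S4) hold for $x$. They extend by closure, and conjugation gives the equality of the two domains.
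\end{proof}

A \emph{rescaled limit} of $\sH$ is a system $\lim\sH[\beta_\nu]$ with $\beta_\nu\to\infty$. The next result allows us to divide by $B$ in such a limit.

\begin{proposition}\label{divide}
Let $j\geq1$ and $l\geq0$. Let $u$ be an element of weight zero, pure bidegree and degree $N+j-l$ in a Hodge system. Suppose that
$$\bp u=0,\quad\p A^lu=0,\quad Bu=0,\quad A^{l+1}u=0,$$
and that $\|u\|_b^2\leq C'b^{-j}$ for all $b>0$. Then in some rescaled limit, $[\beta_\nu^{j/2}u]=B^jz$, where $z$ is primitive and harmonic and
$$A^{l+1}z=B^{j+1}z=0 .$$
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} Tensor the weight zero part with $H^*(\P^l)=\C[h]/(h^{l+1})$, and replace $A$ by $A+h$ and $N$ by $N+l$. The element $x=\sum_i(-A)^iu\otimes h^{l-i}$ is killed by $A+h$. In the new notation, $x$ has degree $N+j$ and
$$\bp x=Ax=Bx=0,\qquad\|x\|_b^2\leq C''b^{-j}.$$
We shall find a rescaled limit in which $x=B^jy$ with $Ay=\bp y=0$. This suffices. Indeed, in the old notation, the coefficient $z$ of $h^l$ in $y$ satisfies $B^jz=u$, $\bp z=0$ and $A^{l+1}z=B^{j+1}z=0$. So $z$ is primitive for every $L_b$, and $*_bz$ is a multiple of $A^lu$. As $\p A^lu=0$, the element $z$ is harmonic.

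\emph{Step 2: a third Lefschetz operator.} For $a,b,s>0$ put
$$L=aA+bB,\qquad D=-\sq\p\bp,\qquad M=L+sD .$$
The operators $A,B,D$ commute on $\sD=\{y\in\dom\p\cap\dom\bp:\bp y\in\dom\p\}$. Let $\|\cdot\|$ and $\Delta$ be the norm and the Laplacian defined by $L$. On $(\ker\Delta)^\perp$, the operators $\zeta=\p\Delta^{-1/2}$ and $\bar\zeta=\bp\Delta^{-1/2}$ satisfy the canonical anticommutation relations. So $\mathsf n=\zeta\zeta^*+\bar\zeta\bar\zeta^*$ has eigenvalues $0,1,2$. We set $\mathsf n=1$ on $\ker\Delta$, and
$$S=(1+s\Delta)^{(1-\mathsf n)/2},\qquad|y|=\|Sy\| .$$
By the K\"ahler identities, $L'=L+\sq\,\zeta\bar\zeta$ commutes with $\zeta$, $\bar\zeta$ and their adjoints. Since $M=L'-\sq(1+s\Delta)\zeta\bar\zeta$, we get $SM=LS$. Since $*$ exchanges $\mathsf n$ and $2-\mathsf n$, the operator $S$ preserves the pairing. Hence $M$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations on the completion $\sK$ of $\sD$ for $|\cdot|$, and $|\cdot|$ is its Hodge norm.

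On each eigenspace of $\mathsf n$ one checks that $|y|^2$ is equivalent to
$$\inf\big\{\|y_1\|^2+\|y_2\|^2+\|y_3\|^2:\ y_i\in\sD,\ y=y_1+\bp y_2,\ \p y_2=0,\ \p\bp y=\bp y_3\big\}.$$
This shows that $\sK$ does not depend on $(a,b,s)$, and that $A$ and $B$ are bounded on it. So is $D=(M-L)/s$. Moreover $\dom\bp$, with its graph norm, embeds continuously in $\sK$.

\emph{Step 3: convexity.} Take $b=1$. Since $Mx=0$, we have $x=M^jy$ for a unique $M$-primitive $y\in\sK$. Write $x=x_1+x_2$ according to the eigenvalues of $\mathsf n$. Up to nonzero constant factors,
\begin{equation}\label{fy}
\begin{gathered}
y=*x_1+(1+s\Delta)^{-1}{*x_2},\\
f(a,s):=\varsigma\,(x,\bar y)=\|x_1\|^2+\la(1+s\Delta)^{-1}x_2,x_2\ra ,
\end{gathered}
\end{equation}
where the unit $\varsigma$ is chosen so that $f\geq0$. Multiplying $L$ by $\beta$ multiplies squared norms in degree $d$ by $\beta^{N-d}$. Thus $f\leq Ca^{-j}\|x\|^2_{1/a}$ is bounded. It is clearly non-increasing in $s$.

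Since $M^jAy=Ax=0$, we can write $Ay=y_0+My_1$ with $y_0,y_1$ primitive, and $y_0=0$ if $j=1$. Differentiating $M^jy=x$ gives $\p y/\p a=-jy_1$. Differentiating $f$ twice, we obtain
\begin{align*}
f_{aa}&=2j^2\varsigma(M^jy_1,\bar y_1)-j(j-1)\varsigma(M^{j-2}Ay,A\bar y)\\
&=j(j+1)\varsigma(M^jy_1,\bar y_1)-j(j-1)\varsigma(M^{j-2}y_0,\bar y_0)\ \geq\ c\,|Ay|^2,
\end{align*}
by the Hodge--Riemann relations. So $f$ is convex and bounded in $a\in(0,\infty)$, hence non-increasing. Therefore $f$ has a limit as $(a,s)\to0$.

It follows that $s f_a(s,s)\to0$ as $s\to0$. We can thus choose $a\in[s,2s]$ with $a^2f_{aa}(a,s)\to0$. By (\ref{fy}), we also have
$$s\|\bp y\|^2\leq C\big(f(a,s/2)-f(a,s)\big)\to0 .$$

\emph{Step 4: the limit.} Put $\beta=1/a$, $x'=\beta^{j/2}x$ and $y'=\beta^{-j/2}y$. Use the norms attached to $\beta M=A+\beta B+(s/a)D$, where $1/2\leq s/a\leq1$. Then $\|y'\|$ is bounded, $\|\bp y'\|\to0$ and $|Ay'|\to0$. Also $|Dy'|\leq C\|\bp y'\|$, so $|x'-(\beta B)^jy'|\to0$. Since $\|\Pi_R\,\cdot\,\|\leq(1+R)^{1/2}|\cdot|$, in the rescaled limit we have $Ay'=\bp y'=0$ and $x'=B^jy'$.
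\end{proof}

\section{Splitting the Lefschetz operator}\label{ssplit}

Let $\eps_\nu$ be as in Proposition \ref{mono}. A Hodge system is \emph{geometric} if it is obtained from $\lim\sH(\eps_\nu)$ by finitely many rescaled limits.

\begin{proposition}\label{pure}
Some geometric system contains an element $z\neq0$ of weight zero, pure bidegree and degree $N-j-k+1$, with $j\geq k$, such that
$$\p z=\bp z=0,\qquad A^kz=B^{j+1}z=0 .$$
\end{proposition}

\begin{proof}
A \emph{datum} consists of elements $w$, $V$ and $\gamma^b$ $(b>0)$ of weight zero in a geometric system. We require that $w$ and $V$ have bidegrees $(n-1,n)$ and $(n,n)$, and that
\begin{gather*}
\bp w=0,\quad\bp V=Aw,\quad A^{k+1}w=0,\quad A^kV=0,\quad\p A^{k-1}V=0,\\
\|w\|_b^2+\|V\|_b^2\leq C'b^{-k},\quad\bp\gamma^b=0,\quad\|\gamma^b\|^2_b\leq C'b^k,\quad(A^{k-1}V,\gamma^b)=1 .
\end{gather*}
In particular $V\neq0$. A datum gives a datum in every rescaled limit, namely the classes of $\beta_\nu^{k/2}w$, $\beta_\nu^{k/2}V$ and $\beta_\nu^{-k/2}\gamma^{\beta_\nu b}$.

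We first construct one in $\lim\sH(\eps_\nu)$. By Proposition \ref{mono} and the K\"ahler identities, $\p$ and $\bp$ of each primitive component of $\psi_{\eps_\nu}$ tend to zero. In weight $k$ we have $\p\bp+\bp\p=-\sq\,kA$, so the limits of these components are killed by $A$. They are therefore primitive for every $L_b$. Hence $\varphi=[*\psi_{\eps_\nu}]$ satisfies $\p\varphi=\bp\varphi=A\varphi=0$, and $\|\varphi\|_b$ is independent of $b$ by (\ref{weil}). Put
$$w=\frac{J^k\varphi}{k\sq},\qquad V=\theta J^{k-1}\varphi .$$
By (S1), $AJ^i\varphi=i\sq\,\bar\sigma J^{i-1}\varphi$. So $A^{k-1}V$ is a nonzero multiple of $\theta\bar\sigma^{k-1}\varphi$, which is $\p$-closed. The other relations and the bounds for $w$ and $V$ follow from (S1)--(S3). Let $\gamma^b=[\eps_\nu^{-k/2}\gamma_{b\eps_\nu}]$. Since $\psi_\eps$ is the harmonic representative of $\kappa$,
$$(\lambda\sigma^{k-1}\gamma^b,\bar\varphi)=\lim\|\psi_{\eps_\nu}\|^2>0$$
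for every $b$. After multiplying all $\gamma^b$ by one constant, we have a datum.

Next we arrange that $w=0$. Suppose $B^{i+1}w=0$, as is the case for large $i$. The element $u=B^iw$ satisfies $A^ku=\bp(B^iA^{k-1}V)$, so $A^ku$ is $\p$-closed. Apply Proposition \ref{divide} with $l=k$ and $j=k+2i$. In the limit, $A^ku$ is a nonzero multiple of $L_1^{j+k}z$, so it is harmonic. It is also $\bp$-exact. Thus $z=0$, and the new datum has $B^iw=0$. Descending induction gives $w=0$.

Among all data with $w=0$, choose one for which $B^{i+1}V=0$ with $i\geq0$ as small as possible. Then $B^iV\neq0$ in every rescaled limit of this datum. Apply Proposition \ref{divide} to $u=B^iV$, with $l=k-1$ and $j=k+2i$.
\end{proof}

Fix such a $z$, and put $r=j+k-1$. It is primitive for every $L_b$, and
\begin{equation}\label{zpower}
L_b^rz=\binom rj b^jA^{k-1}B^jz,\qquad\|z\|_b^2=b^j\|z\|_1^2 .
\end{equation}

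\begin{proposition}\label{ratio}
$\displaystyle\lim_{b\to0}\frac{\la b\tau z,L_bz\ra_b}{\|z\|_b^2}=\frac jk$.
\end{proposition}

\begin{proof}
Let $x$ be $\bp$-closed, of weight $-1$ and degree $N-r$, and let $x_b$ be its harmonic projection for $L_b$. By (\ref{nakano}), $\la[A,\Lambda_b]x_b,x_b\ra_b\geq0$. So $b\la[B,\Lambda_b]x_b,x_b\ra_b\leq-r\|x_b\|^2_b$. Since $\|x_{b'}\|_{b'}\leq\|x_b\|_{b'}$, inequality (\ref{variation}) shows that $b^{-r}\|x_b\|_b^2$ is non-decreasing. Thus $\|x_b\|_b^2=O(b^r)$ as $b\to0$.

The element $y=\sigma A^{k-1}B^{j-1}z$ is $\bp$-closed, because $A^kz=0$. By (S2) and (\ref{zpower}), $\|y\|_b^2=O(b^{1-j})$. Hence $(x,y)=(x_b,y)=O(b^{k/2})$, and so $(x,y)=0$. The same holds with $\bar z$ in place of $z$. In particular,
\begin{equation}\label{vanish}
(J\bar z,\sigma A^{k-1}B^{j-1}z)=(Jz,\sigma A^{k-1}B^{j-1}\bar z)=0 .
\end{equation}

Write $Q(\Gamma)=(\Gamma B^{j-1}z,\bar z)$. Since $J$ is skew, (\ref{vanish}) gives $Q([J,\sigma A^{k-1}])=0$, that is,
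$$Q\big((B-\tau)A^{k-1}\big)+(k-1)\,Q(\sigma\bar\sigma A^{k-2})=0 .$$
If $k\geq2$, the relation $[\bp,\theta\sigma]=\sigma\bar\sigma+\tau A$ gives $Q(\sigma\bar\sigma A^{k-2})=-Q(\tau A^{k-1})$. In all cases,
$$Q(BA^{k-1})=k\,Q(\tau A^{k-1}),$$
and the left side is nonzero by (\ref{zpower}). By (\ref{weil}), the quotient in the statement equals
\[
r\,\frac{(b\tau L_b^{r-1}z,\bar z)}{(L_b^rz,\bar z)}
=r\,\frac{\binom{r-1}{j-1}Q(\tau A^{k-1})}{\binom rjQ(BA^{k-1})}+O(b)=\frac jk+O(b).\qedhere
\]
\end{proof}

\section{Flat lines}\label{sflat}

We return to the unnormalized forms of Section \ref{basic}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: return to $P$.} Fix a small $b$ and normalize $\|z\|_b=1$. By the proof of Lemma \ref{limit}, $z$ is approximated by $\Pi_Rz$. This element is represented by primitive elements of the preceding systems, in the range of $\Pi_R$, and all pairings are limits of the corresponding pairings there. We repeat this finitely many times until we reach the models. At the last stage $R$ is already fixed, while $\eps_\nu$ is still arbitrarily small.

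Letting $b\to0$, we obtain a sequence $\eps\to0$ and smooth forms $x$ on $(P,g_\eps)$. They are primitive, of a fixed bidegree and of degree $N-r$, and they satisfy
\begin{equation}\label{seq}
\begin{gathered}
\|x\|=1,\qquad\sqrt\eps\,\|dx\|\to0,\qquad\la\eps\tau x,g_\eps x\ra\to\frac jk,\\
\eps^j\int_Px\,\bar x\,\xi^{k-1}\omega^j\to c\neq0 .
\end{gathered}
\end{equation}
We may assume that the probability measures $m_\eps=|x|^2dV$ converge weakly to a measure $m$.

At a point, write $\sqrt\eps\,\theta=te$, where $e$ is a unit covector and $0<t\leq1$. Let $e^*$ be the adjoint of multiplication by $e$. Since $x$ is primitive, pointwise
$$\la\eps\tau x,g_\eps x\ra=-\la[\eps\tau,\Lambda]x,x\ra=t^2\big(|x|^2-|e^*x|^2-|\bar e^*x|^2\big).$$
As $j\geq k$, (\ref{seq}) forces $j=k$, and
\begin{equation}\label{equality}
\int_P(1-t^2)\,dm_\eps\to0,\qquad\|e^*x\|+\|\bar e^*x\|\to0 .
\end{equation}

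\emph{Step 2: a closed current on $P$.} Consider the currents of bidimension $(1,1)$
$$T_\eps=\eps\,x\,\bar x\,(g_\eps-\eps\tau)^{r-1}.$$
A fixed $i$-form on $P$ has $g_\eps$-norm $O(\eps^{-i/2})$, and $|d(\eps\tau)|\leq C$ by (\ref{bounds}). So the $T_\eps$ have bounded mass and $dT_\eps\to0$.

Let $u$ be $\sqrt\eps$ times the unit vector dual to $e$. By (\ref{equality}), up to errors which tend to zero, $x$ is a primitive form on $u^\perp$ and $g_\eps-\eps\tau$ is the K\"ahler form of $u^\perp$. Formula (\ref{weil}) on $u^\perp$ gives, for every smooth $2$-form $\phi$,
$$\la T_\eps,\phi\ra=c'\int_P\phi(u,\bar u)\,dm_\eps+o(1),\qquad c'\neq0 .$$
Now $|\theta(u)|=t$ and $|u|^2_\xi+\eps|u|_\omega^2=\eps$. Let $\tilde v$ be the horizontal lift at $[v]$ of the unit vector $v$. Since $t\to1$ in measure, $u$ approaches $\tilde v$ up to a phase, and $|\tilde v|_\xi^2=-R(v,\bar v,v,\bar v)$ tends to zero in measure. We conclude that
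\begin{equation}\label{closed}
R(v,\bar v,v,\bar v)=0\ \text{ on }\operatorname{supp}m,\qquad\int_Pd\phi(\tilde v,\bar{\tilde v})\,dm=0
\end{equation}
for every $1$-form $\phi$.

\emph{Step 3: the support of $m$ consists of tangents to flat lines.} Lift $m$ to a circle invariant measure on the unit sphere bundle. Let $S_1$ and $S_2$ be the real horizontal vector fields which lift $v$ and $\sq\,v$. In (\ref{closed}) take $\phi=f\theta$, where $f$ is a function of weight one. Since $\bar\sigma$ vanishes on horizontal vectors, we obtain $\int\bar{\tilde v}f\,dm=0$. For $f$ of any other weight this holds by circle invariance. So $m$, and hence its support, is invariant under the flows of $S_1$ and $S_2$.

On the support, $v$ maximizes the holomorphic sectional curvature, with value zero. The first variation at such a direction (cf.\ the proof of \cite[Lemma~4.1]{Yang}) gives $R(v,\bar v)v=0$. This means that $[S_1,S_2]=0$ there. The two flows therefore commute on the support, and define an action of $\C$. Let $F:\C\to X$ be the projection of an orbit. Its derivatives in the real and imaginary directions are $v$ and $\sq\,v$, and $v$ is parallel along $F$. Hence $F$ is a flat line.

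\emph{Step 4: the current on $X$.} The currents
$$T'_\eps=\eps^k\pi_*(x\,\bar x\,\xi^{k-1})$$
have bidimension $(k,k)$. As in Step 2, their mass measures are at most $C\pi_*m_\eps$, and $dT'_\eps\to0$. A weak limit $T'$ is closed, has order zero, and is supported in $\pi(\operatorname{supp}m)$. By (\ref{seq}), $\la T',\omega^k\ra=c\neq0$. By Step 3, $\pi(\operatorname{supp}m)$ is a union of flat lines. Finally, the support of a nonzero normal current of dimension $2k$ has positive $2k$-dimensional Hausdorff measure \cite[4.1.20]{Fed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Flat lines are entire curves, so Theorem \ref{main} gives $k\leq d$. By (\ref{LZineq}) and (\ref{anyclass}), we have $\int_Xc_I\,\alpha^k>0$ for every partition $I$ of $n-k$ and every K\"ahler class $\alpha$. Taking $I=(j,1,\dots,1)$ proves (1). If the Ricci curvature is quasi-negative, then $K_X$ is ample (see \cite[Section~5]{Li2}). Take $\alpha=c_1(T^*X)$, and add $d-k$ parts equal to $1$ to the given partition. This proves (2).
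\end{proof}

\end{document}
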